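# Lattice models for granular-like velocity fields: Exact multiscaling across the shear instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moments of the total energy of a freely cooling granular fluid are analysed in a 1d lattice model with $L$ sites and momentum-conserving inelastic collisions. Their multiscaling has so far been described only for the second moment, below the shear instability, and through a clustering ansatz. Here it is derived from the microscopic dynamics, with no closure and with bounds on the errors. First, below the instability we obtain every real moment, for every initial state and up to arbitrarily long times. The anomalous part of the decay rates is of order $L^{-2}$, and the energy becomes log-normal. The exact coefficient is strictly larger than the clustering prediction, and it diverges at the threshold with exponent 3 instead of 2. Second, we resolve this divergence. In a window of width $L^{-1/2}$ around the threshold, the anomalous part is of order $L^{-1/2}$ and is given by the ground state of a sextic oscillator. Third, above the instability it is of order $L^{-1}$, and we compute it for all positive integer moments.

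## 1. Introduction

An isolated granular gas loses kinetic energy in every collision [1]. A small system settles into the homogeneous cooling state (HCS), described by Haff's law [2]. In a large one, the longest shear modes decay more slowly than the thermal velocity, and the HCS is unstable. For hard spheres, Brey *et al* [3] showed by linear fluctuating hydrodynamics that these modes drive the fluctuations of the total energy near the threshold. In mean-field Maxwell models, the velocity moments display multiscaling [4] and the energy fluctuations are anomalous [5].

Lattice models allow such questions to be addressed directly from a microscopic dynamics. The one considered here was introduced by Lasanta *et al* [6]. Its hydrodynamics was developed in [7], and its one-particle stability was studied in [8]. It is a quasi-elastic relative of the averaging process of probability theory [9, 10].

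The closest earlier work is that of Plata *et al* [11]. They solved the two-point correlations exactly, obtained the $1/L$ correction to Haff's law, and found in simulations that the relative variance of the total energy $K$ grows with time. They estimated this growth by factorising a three-site correlation, and noted that the estimate departs from the simulations at strong dissipation. We know of no later treatment of this problem.

In the present paper we compute the rates $\zeta(\theta)$ in $\langle K^\theta\rangle\sim e^{-\zeta(\theta)t}$. Let $\nu$ be the macroscopic dissipation coefficient and $\nu_c=8\pi^2$ the instability threshold. To leading order in $L$, we prove that

$$
\zeta(\theta)-\theta\zeta(1)\simeq
\begin{cases}
-\tfrac12\theta(\theta-1)\,m(\nu)\,L^{-2}, & \nu<\nu_c,\\[2pt]
\nu_c\,[E(\theta,\delta)-\theta E(1,\delta)]\,L^{-1/2}, & \nu=\nu_c(1+\delta L^{-1/2}),\\[2pt]
-\tfrac12\theta(\theta-1)\,m_+(\nu)\,L^{-1}, & \nu>\nu_c .
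\end{cases}\tag{1}
$$

The first two lines hold for all real $\theta$, and the third for positive integers. The functions $m$, $E$ and $m_+$ are given in (25), (34) and (39).

The paper is organised as follows. Section 2 recalls the model. Section 3 introduces dressed observables that obey exact evolution equations. They are used in section 4 to obtain the four-point correlations, and in section 5 to obtain the energy moments below the instability. Section 6 treats the critical and unstable regimes, and section 7 contains the conclusions. Two calculations are deferred to the appendices.

## 2. The model and previous results

### 2.1. Dynamics

We consider a ring of $L$ sites in the centre of mass frame, so that the configuration $v$ lies in $V=\{v\in\mathbb R^L:\sum_l v_l=0\}$. The total energy is $K=|v|^2$. Let $e_l$ be the unit vector at site $l$, $d_l=e_l-e_{l+1}$, $\Delta_l=d_l\cdot v$ and $p=(1+\alpha)/2$, where $\alpha$ is the restitution coefficient. On the hydrodynamic time scale, each bond collides at rate $L^2$. A collision replaces $v$ by $b_lv$, and the generator is $\mathcal L$:

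$$
b_l=1-p\,d_ld_l^{\mathsf T},\qquad \mathcal Lf=L^2\sum_l\nabla_lf,\qquad \nabla_lf(v)=f(b_lv)-f(v). \tag{2}
$$

The macroscopic dissipation coefficient is $\nu=(1-\alpha^2)L^2=4p(1-p)L^2$.

With $\kappa=2\pi/L$ and $-L/2<k\le L/2$, we write

$$
\hat v_k=L^{-1/2}\sum_l v_le^{-i\kappa kl},\quad X_k=|\hat v_k|^2,\quad \omega_k=4\sin^2(\kappa k/2),\quad \mu_k=2pL^2\omega_k .
$$

Thus $ck^2\le\mu_k=\nu_ck^2[1+O(k^2/L^2)]$. The matrix $\sum_l d_ld_l^{\mathsf T}$ multiplies $\hat v_k$ by $\omega_k$, and

$$
\mathcal L\hat v_k=-\tfrac12\mu_k\hat v_k,\qquad |\nabla_l\hat v_k|^2=p^2\omega_k\Delta_l^2/L. \tag{3}
$$

If a symmetric matrix $M$ multiplies $\hat v_k$ by $M_k$, then

$$
\nabla_l(v\cdot Mv)=-2p\Delta_l\,(Md_l\cdot v)+p^2\Delta_l^2\,\frac1L\sum_k\omega_kM_k . \tag{4}
$$

In particular, $\nabla_lK=-2p(1-p)\Delta_l^2$.

Throughout, $L$ is large. Constants $C,c>0$ may depend on $\nu$ (on $\delta$ in the critical window) and on the order of the moment, but not on $L$, $t$ or $v$. The symbol $\tilde O(x)$ denotes a quantity bounded in modulus by $Cx\ln^CL$. By $\zeta(\theta)$ we mean any limit point of $-t^{-1}\ln\langle K(v_t)^\theta\rangle$ as $t\to\infty$, at fixed $L$ and for any given $v_0\ne0$.

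### 2.2. Finite-size effects in the HCS

For $\nu<\nu_c$, the mean energy decays at rate $\nu[1-\psi(\nu)/L]$ to first order [11], where

$$
\psi(\nu)=-1+2\sum_{k\ge1}\frac{\nu}{\nu_ck^2-\nu}=-\beta\cot\beta,\qquad \beta=\pi\sqrt{\nu/\nu_c}. \tag{5}
$$

For $\Sigma^2=\operatorname{Var}K/\langle K\rangle^2$, the clustering ansatz of [11] predicts that $L\Sigma^2$ starts from 2 and grows at the rate $m_{\rm cl}/L$, with

$$
m_{\rm cl}(\nu)=\frac{2\nu\beta^2}{\sin^2\beta}\left(1-\frac{\sin2\beta}{2\beta}\right)=4\nu^2\psi'(\nu). \tag{6}
$$

This is the quantity called $\nu m_\Sigma$ there.

## 3. Dressed energy and dressed velocities

In sections 3–5 we fix $0<\nu<\nu_c$ and use two time scales,

$$t_0=\ln^2L,\qquad t_*=L\ln^2L .$$

### 3.1. The dressed energy

Let $\gamma$ be the unique root in $(0,\mu_1)$ of

$$
\frac{p\gamma}{L}\sum_{k\ne0}\frac{\mu_k}{\mu_k-\gamma}=\nu . \tag{7}
$$

Let $G$ multiply $\hat v_k$ by $g_k=\gamma/(\mu_k-\gamma)$, put $q_k=1+g_k$, and define

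$$
Q(x,y)=x\cdot(1+G)y,\qquad Q(v)=Q(v,v). \tag{8}
$$

Since $\mu_kg_k=\gamma q_k$, equation (7) says that $L^{-1}\sum_k\omega_kg_k=2(1-p)/p$. The last term of (4) for $M=G$ therefore cancels $\nabla_lK$, and

$$
\nabla_lQ=-2p\Delta_l\,(Gd_l\cdot v),\qquad \mathcal LQ=-\gamma Q. \tag{9}
$$

Thus $Q$ is the slowest mode of the two-point hierarchy solved in [11]. The sum in (7) is at least $L-1$, so $\gamma$ stays away from $\nu_c$. The sum then equals $L+\psi(\gamma)+O(L^{-1})$, whence

$$
\gamma=\nu\,[1-\psi(\nu)/L]+O(L^{-2}),\qquad 0<g_k\le C/k^2. \tag{10}
$$

### 3.2. Bounds on the moments

The long-wavelength content of $v$ is measured by $W=\sum_{k\ne0}|\hat v_k|/|k|\le C\sqrt K$. From (10) and $\sqrt{\omega_k}\le\kappa|k|$,

$$
\begin{gathered}
0\le Q-K\le CW^2,\qquad |Gv|\le CW,\qquad |Gd_l\cdot v|\le CL^{-3/2}W,\\
|Gd_l|\le CL^{-3/2},\qquad \max_j|(Gd_l)_j|\le CL^{-2}\ln L .
\end{gathered}\tag{11}
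$$

Consequently $|\nabla_lQ|\le CL^{-3/2}Q$, and

$$
\Gamma\equiv L^2\sum_l(\nabla_lQ)^2=4p^2L^2\sum_l(d_l\cdot v)^2(Gd_l\cdot v)^2\le CKW^2/L .
$$

We remove the mean cooling by setting $u_t=e^{\gamma t/2}v_t$. Unless otherwise stated, $u_0$ is an arbitrary vector with $Q(u_0)=1$. A Taylor expansion of $Q^\theta$ shows that $Z_\theta(t)=\langle Q(u_t)^\theta\rangle$ obeys

$$
\frac{dZ_\theta}{dt}=\frac{\theta(\theta-1)}2\,\langle Q^{\theta-2}\Gamma\rangle\,[1+O(L^{-3/2})]. \tag{12}
$$

Since $\Gamma\le CQ^2/L$, we have $|d\ln Z_\theta/dt|\le C/L$ at all times. Appendix A deduces from this that, for every integer $r\ge1$,

$$
\langle Q^{\theta-r}W^{2r}\rangle=\tilde O(L^{-r})\,Z_\theta(t),\qquad t\ge t_0 . \tag{13}
$$

Inserting (13) in (12), and using (11), we get

$$
\ln Z_\theta(t)=\tilde O(L^{-1}+tL^{-2}),\qquad \langle K(u_t)^\theta\rangle=Z_\theta(t)[1+\tilde O(L^{-1})], \tag{14}
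$$

the first for all $t$ and the second for $t\ge t_0$. It remains to compute $\langle\Gamma\rangle$, which is a four-point correlation.

### 3.3. The dressed velocities

A collision is almost the exchange $s_l=1-d_ld_l^{\mathsf T}$. To exploit this, let $\mu_k'=(1+p)L^2\omega_k$, and let $\gamma'\in(0,\mu_1')$ solve

$$
\frac{\gamma'}{L}\sum_{k\ne0}\frac{\mu_k'}{\mu_k'-\gamma'}=\frac{(1+p)\nu}{4p^2}. \tag{15}
$$

Let $G'$ multiply $\hat v_k$ by $\gamma'/(\mu_k'-\gamma')$, and define $z(v)=(1+G')v$. Equation (15) is equivalent to $d_l\cdot G'd_l=(1-p)/p$. Using this, direct substitution gives

$$
s_lz(b_lv)=z(v)+\xi_l,\qquad \xi_l=-p\Delta_lG'd_l-(G'd_l\cdot v)\,d_l,\qquad L^2\sum_l\xi_l=-\gamma'z. \tag{16}
$$

Up to $O(L^{-2})$, equation (15) is (7) with $\nu$ replaced by $\nu/2$. As $\psi$ is strictly increasing,

$$
\gamma'-\frac\gamma2=\frac{\nu}{2L}\,[\psi(\nu)-\psi(\nu/2)]+O(L^{-2})\ \ge\ \frac cL . \tag{17}
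$$

The bounds (11) hold for $G'$ as well. Since the $j$-th component of $d_l$ is nonzero for only two values of $l$, they give

$$
|\xi_l|^2\le CL^{-3}K,\qquad L^2\sum_l\xi_{l,j}^2\le C\rho,\qquad \rho\equiv L^{-2}K\ln^2L+L^{-1}W^2. \tag{18}
$$

## 4. Beyond the clustering ansatz: four-point correlations in the HCS

### 4.1. Loss of memory

For a homogeneous quartic polynomial $\Phi$ on $V$, let $\|\Phi\|=\sup|\Phi|/Q^2$. We show that there is a number $c_\Phi$, independent of $u_0$, such that

$$
\langle\Phi(u_{t_*})\rangle=c_\Phi+\tilde O(L^{-1/2})\,\|\Phi\|. \tag{19}
$$

First, the energy cannot remain concentrated on a few sites. The quantity $S=\sum_jz_j^4$ is invariant under exchanges, so (16) gives

$$
\nabla_lS\le\sum_j\left(4z_j^3\xi_{l,j}+Cz_j^2\xi_{l,j}^2+C\xi_{l,j}^4\right).
$$

By (16) and (18), $\mathcal LS\le-4\gamma'S+C\rho K$. For $t_0\le t\le t_*$, equations (13), (14) and (17) then yield

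$$\frac{d}{dt}\langle S(u_t)\rangle\le-\frac cL\langle S(u_t)\rangle+\tilde O(L^{-2}).$$

Since $\langle S(u_{t_0})\rangle\le C$, at the time $t_1=t_*-t_0$ we have

$$
\langle S(u_{t_1})\rangle=\tilde O(L^{-1}). \tag{20}
$$

Second, after $t_1$ the dynamics is close to a random permutation. Let $P_t$ be the ordered product of the exchanges $s_l$ associated with the collisions in $(t_1,t]$. By (16),

$$e^{(\gamma'-\gamma/2)(t-t_1)}P_t^{-1}z(u_t)$$

is a martingale. Its mean square increment up to $t_*$ is at most $CL\int_{t_1}^{t_*}\langle\rho\rangle\,dt=\tilde O(L^{-1})$. The exponential factor is $1+\tilde O(L^{-1})$, and $|z(u)-u|\le CW(u)$. Hence, with $y=z(u_{t_1})$ and $P=P_{t_*}$,

$$
\langle|u_{t_*}-Py|^2\rangle=\tilde O(L^{-1}). \tag{21}
$$

By the polarisation identity, the symmetric four-linear form of $\Phi$ has norm at most $C\|\Phi\|$, with $C$ independent of the dimension. Thus

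$$|\Phi(x)-\Phi(x')|\le C\|\Phi\|\,|x-x'|\,(|x|+|x'|)^3 .$$

The Cauchy–Schwarz inequality, with (14) and (21), lets us replace $\langle\Phi(u_{t_*})\rangle$ by $\langle\Phi(Py)\rangle$ at the cost of $\tilde O(L^{-1/2})\|\Phi\|$.

Third, $P$ is independent of $y$, and is the interchange process on the ring run for a time $t_0$. Caputo, Liggett and Richthammer [12] proved that on any connected graph the spectral gap of the interchange process equals that of a single random walk. Here this gap is $L^2\omega_1\ge16$. It bounds the relaxation in every orthogonal representation of the permutation group, in particular in $V^{\otimes4}$. The coefficient tensor of $\Phi$ has Euclidean norm at most $CL^2\|\Phi\|$. Therefore, up to $CL^2e^{-16t_0}\|\Phi\||y|^4$, the average of $\Phi(Py)$ over $P$ is the average over all permutations.

On $V$, a permutation-symmetric quartic form is a combination

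$$c_\Phi|y|^4+c'_\Phi\sum_jy_j^4 .$$

Evaluating it at $(1,-1,0,\dots)$ and $(1,1,-1,-1,0,\dots)$ shows that $|c_\Phi|+|c_\Phi'|\le C\|\Phi\|$. Finally, $\langle|y|^4\rangle=1+\tilde O(L^{-1})$ by (11), (13) and (14), and the second term is controlled by (20). This proves (19).

### 4.2. Duality and Wick factorisation

The evolution is $v_t=B_tv_0$, where $B_t$ is a product of a Poisson number of independent, identically distributed symmetric matrices. Hence $B_t$ and $B_t^{\mathsf T}$ have the same law, a self-duality familiar from the averaging process [9, 10]. If $x_t$ denotes the rescaled process started from $x\in V$, then

$$
x\cdot u_t\ \overset{\rm law}{=}\ u_0\cdot x_t . \tag{22}
$$

Consider the quartic forms $\Phi_j(x)=\langle(x\cdot u_{jt_*})^4\rangle$. By (22) and the Markov property, $\Phi_{j+1}(x)=\langle\Phi_j(x_{t_*})\rangle$. Equation (19) then gives

$$\|\Phi_{j+1}-c_{\Phi_j}Q^2\|=\tilde O(L^{-1/2})\|\Phi_j\|.$$

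To find $c_{\Phi_j}$, we average over a standard Gaussian vector $x\in V$. For $j\le4$, the average of $\Phi_{j+1}$ is $3\langle K(u_{(j+1)t_*})^2\rangle=3+\tilde O(L^{-1})$. That of $Q^2$ is $L^2+O(L)$. Therefore

$$
\|\Phi_{j+1}-3L^{-2}Q^2\|=\tilde O\!\left(L^{-3}+L^{-1/2}\|\Phi_j\|\right).
$$

Starting from $\|\Phi_0\|\le1$, four iterations give $\|\Phi_4\|=\tilde O(L^{-2})$. The fifth gives $\|\Phi_5-3L^{-2}Q^2\|=\tilde O(L^{-5/2})$. By polarisation, at $t=5t_*$ and for all $x,y\in V$,

$$
\langle(x\cdot u_t)^2(y\cdot u_t)^2\rangle=L^{-2}\left[Q(x)Q(y)+2Q(x,y)^2+\tilde O(L^{-1/2})|x|^2|y|^2\right]. \tag{23}
$$

This is Wick's formula, and it holds whatever the initial state. The error is proportional to $|x|^2|y|^2$, so (23) remains useful for the very small vector $Gd_l$.

We take $x=d_l$ and $y=Gd_l$, for which

$$
Q(x)=2+O(L^{-2}),\qquad Q(x,y)=O(L^{-2}),\qquad Q(y)=\frac1{2pL^3}\sum_{k\ne0}\mu_kg_k^2q_k .
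$$

Summing over $l$, we obtain

$$
\langle\Gamma(u_{5t_*})\rangle=L^{-2}\left[m(\nu)+\tilde O(L^{-1/2})\right], \tag{24}
$$

where $4\sum_{k\neq0}\mu_kg_k^2q_k=m(\nu)+O(L^{-1})$ and

$$
\begin{aligned}
m(\nu)&=8\nu^2\sum_{k\ge1}\frac{\nu_c^2k^4}{(\nu_ck^2-\nu)^3}=4\nu^2\psi'(\nu)+2\nu^3\psi''(\nu)\\
&=\frac\nu2\left[\frac{\beta^2(5-2\beta\cot\beta)}{\sin^2\beta}-3\beta\cot\beta\right].
\end{aligned}\tag{25}
$$

## 5. Total energy fluctuations and multiscaling below the instability

### 5.1. Gaussian initial state

We begin with the situation analysed in [11]. Let $u_0$ be a standard Gaussian vector in $V$. Then (22) gives directly

$$\langle(x\cdot u_t)^2\rangle=\langle K(x_t)\rangle,\qquad \langle(x\cdot u_t)^4\rangle=3\langle K(x_t)^2\rangle .$$

For $t\le t_0$, the fourth moment is at most $C|x|^4$, so $\langle\Gamma\rangle\le C$. For $t_0\le t\le L$, equation (14) shows that (23) holds without the prefactor $L^{-2}$ and with the smaller error $\tilde O(L^{-1})$. Thus $\langle\Gamma\rangle=m+\tilde O(L^{-1})$ in this range. Since $d\langle Q^2\rangle/dt=\langle\Gamma\rangle$ exactly, and $\langle Q\rangle$ is constant,

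$$\operatorname{Var}Q(u_t)=2L+mt+\tilde O(1).$$

To pass from $Q$ to $K$, let $Y_i$ be the squared components of $u_t$ in a real orthonormal eigenbasis of $G$. The same formulae give

$$\langle Y_i\rangle=q_i+\tilde O(L^{-1}),\qquad \operatorname{Cov}(Y_i,Y_j)=2q_i^2\delta_{ij}+\tilde O(L^{-1}).$$

As $Q-K=\sum_ig_iY_i$ with $\sum_ig_i\le C$, we find $\operatorname{Var}K=\operatorname{Var}Q+\tilde O(1)$ and $\langle K\rangle=L+\tilde O(1)$. Therefore

$$
\boxed{\,L\Sigma^2(t)=2+\frac{m(\nu)\,t}{L}+\tilde O(L^{-1}),\qquad \ln^2L\le t\le L.\,} \tag{26}
$$

Comparison of (6) and (25) shows that the clustering ansatz misses the term $2\nu^3\psi''$, which is strictly positive. Both coefficients behave as $\nu^2/6$ for small $\nu$. At $\nu=2\pi^2$, however, $m=5\pi^4/4$ while $m_{\rm cl}=\pi^4$. Near the threshold,

$$
m\sim\frac{8\nu_c^4}{(\nu_c-\nu)^3},\qquad m_{\rm cl}\sim\frac{8\nu_c^3}{(\nu_c-\nu)^2}.
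$$

The error of the ansatz is thus unbounded at strong dissipation, which is where [11] reports the largest discrepancies.

### 5.2. All moments and long times

We return to an arbitrary initial state. At $t=5t_*$, equation (14) gives

$$\langle(Q^{\theta-2}-1)^2\rangle=Z_{2\theta-4}-2Z_{\theta-2}+1=\tilde O(L^{-1}),$$

while (13) gives $\langle\Gamma^2\rangle=\tilde O(L^{-4})$. By the Cauchy–Schwarz inequality, (24) remains true with $\Gamma$ replaced by $Q^{\theta-2}\Gamma$.

This estimate is uniform in the initial state. For any $t\ge5t_*$ we may therefore apply it to the process restarted at $t-5t_*$. By homogeneity,

$$
\langle Q^{\theta-2}\Gamma\rangle=Z_\theta(t-5t_*)\,L^{-2}\,[m+\tilde O(L^{-1/2})].
$$

The same restart in (14) gives $Z_\theta(t)=Z_\theta(t-5t_*)[1+\tilde O(L^{-1})]$. We now integrate (12), using (14) for the initial interval $t\le5t_*$. For every real $\theta$, every $v_0\ne0$ and all $t\ge\ln^2L$, the result is

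$$
\boxed{\,\ln\frac{\langle K(v_t)^\theta\rangle}{Q(v_0)^\theta}=-\theta\gamma t+\frac{\theta(\theta-1)}{2}\,\frac{m(\nu)\,t}{L^2}+\tilde O\!\left(L^{-1}+tL^{-5/2}\right).} \tag{27}
$$

Letting $t\to\infty$ proves the first line of (1), with error $\tilde O(L^{-5/2})$.

At $t=sL^2$ with $s>0$ fixed, (27) shows that the moment generating function of $\ln(K/\langle K\rangle)$ converges as $L\to\infty$. The limit is that of a Gaussian variable with mean $-ms/2$ and variance $ms$. The energy is therefore asymptotically log-normal, and the linear growth (26) is the beginning of the law

$$\Sigma^2\to e^{ms}-1 .$$

## 6. Multiscaling at and above the shear instability

### 6.1. Slow variables

We now single out the first shear mode, whose dominant role near the threshold was identified in [3]. Define

$$
\eta_k=L^{-1/2}\sum_l\Delta_le^{-i\kappa kl},\qquad D_j=\sum_l\Delta_l^2e^{-i\kappa jl},\qquad a=\eta_1/\sqrt{\omega_1},
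$$

so that $|a|^2=X_1$. With $h_k=\mu_k/(\mu_k-\mu_1)$, we introduce

$$
T=\sum_{|k|\ge2}h_kX_k,\qquad U=\sum_{|k|\ge2}\frac{h_kX_k}{\mu_k-\mu_1},\qquad R=\sum_{k\ne0}\frac{\eta_{1+k}\eta_{1-k}}{\omega_k}. \tag{28}
$$

All three are $O(K)$, and $K\le2|a|^2+T$. The form $T$ is a dressed thermal energy. The forms $U$ and $R$ serve as correctors, in the sense of the perturbed test function method [13], and take the place of a local equilibrium assumption.

Let $\mathcal L_1=\mathcal L+\frac12\mu_1\,v\cdot\partial_v$ be the generator of $e^{\mu_1t/2}v_t$. Appendix B proves that, at every point of $V$,

$$
\begin{aligned}
\mathcal L_1a&=0, &\quad \mathcal L_1T&=2\nu_c|a|^2-\tfrac12(\nu-\nu_c)D_0+O(K/L),\\
\mathcal L_1U&=\tfrac12D_0-T+O(K/L), &\quad \mathcal L_1R&=\nu_ca^2-\tfrac12(\nu+\nu_c)D_2+O(K/L),
\end{aligned}\tag{29}
$$

and that the jumps satisfy

$$
\begin{gathered}
\nabla_la=-p\sqrt{\omega_1/L}\;\Delta_le^{-i\kappa l},\\
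|\nabla_lT|+|\nabla_lU|\le CL^{-3/2}|\Delta_l|\sqrt K,\qquad |\nabla_lR|\le CL^{-1}|\Delta_l|\sqrt K .
\end{gathered}\tag{30}
$$

We shall also use $D_0\le4K$ and the product rule

$$\mathcal L_1(fg)=f\mathcal L_1g+g\mathcal L_1f+L^2\sum_l\nabla_lf\,\nabla_lg .$$

### 6.2. The critical window

Set $\varepsilon=L^{-1/2}$ and $\nu=\nu_c(1+\varepsilon\delta)$, with $\delta$ fixed. Let $A=\sqrt{2/\varepsilon}\,a$ and $N=|A|^2+T$, so that $K\le N\le CK/\varepsilon$. By (30), $|\nabla_lA|\le CL^{-5/4}|\Delta_l|$ and

$$
L^2\sum_l|\nabla_lA|^2=\varepsilon p\mu_1D_0,\qquad L^2\sum_l(\nabla_lA)^2=\varepsilon p\mu_1D_2 .
$$

Let $F(A,T)$ be a real function, smooth on $\{A\in\mathbb C,\,T\ge0\}$ away from the origin, with $F(\lambda A,\lambda^2T)=\lambda^{2\theta}F(A,T)$ for $\lambda>0$. We expand $\nabla_lF$ to second order. By (30), the mixed $A$–$T$ terms contribute $O(L^{-3/4}N^\theta)$ to $\mathcal L_1F$, while the $T$–$T$ terms and the third-order remainder are smaller. Thus

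$$
\mathcal L_1F=\varepsilon\nu_c\left[\mathcal AF+(D_0-2T)F_1+\operatorname{Re}(D_2F_2)\right]+O(L^{-3/4}N^\theta), \tag{31}
$$

where

$$
\mathcal A=2T\,\partial_A\partial_{\bar A}+(|A|^2-\delta T)\,\partial_T,\qquad F_1=\partial_A\partial_{\bar A}F-\tfrac\delta2\partial_TF,\qquad F_2=\partial_A^2F .
$$

The same expansion gives $\mathcal L_1F_i=O(\varepsilon N^{\theta-1})$, and we have $|\nabla_lF_i|\le CL^{-5/4}|\Delta_l|N^{\theta-3/2}$. The product rule, with (29) and (30), yields

$$
\begin{aligned}
\mathcal L_1(UF_1)&=(\tfrac12D_0-T)F_1+O(\varepsilon N^\theta),\\
\mathcal L_1(RF_2)&=-\nu_cD_2F_2+O(L^{-1/4}N^\theta).
\end{aligned}
$$

Hence the corrected function $f=F-2\varepsilon\nu_cUF_1+\varepsilon\operatorname{Re}(RF_2)$ satisfies

$$
f=F+O(\varepsilon N^\theta),\qquad \mathcal L_1f=\varepsilon\nu_c\,\mathcal AF+O(L^{-3/4}N^\theta). \tag{32}
$$

We need a positive eigenfunction of $\mathcal A$. With $F=T^\theta\varphi(Y)$ and $Y=|A|^2/T$, the equation $\mathcal AF=-EF$ reads

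$$
2Y\varphi''+(2+\delta Y-Y^2)\varphi'+\theta(Y-\delta)\varphi=-E\varphi. \tag{33}
$$

The substitution $Y=r^2$, $\chi=e^{\delta Y/4-Y^2/8}\varphi$ turns it into the radial equation $H\chi=E\chi$ for the planar sextic oscillator

$$
H=-\frac12\left(\partial_r^2+\frac1r\partial_r\right)+\frac18r^2(r^2-\delta)^2-(\theta+1)r^2+\left(\theta+\frac12\right)\delta . \tag{34}
$$

Let $E(\theta,\delta)$ be its ground state energy. The ground state is positive, radial and smooth, so $\varphi$ is positive and smooth on $[0,\infty)$.

At $Y=\infty$, the theory of irregular singular points [14] provides two solutions of (33). One has an asymptotic series $Y^\theta(1+c_1/Y+\cdots)$, which may be differentiated term by term. The other grows as a power times $e^{Y^2/4-\delta Y/2}$, and is excluded because $\chi$ is square integrable. Therefore $F$ extends to a smooth positive function at $T=0$, $A\neq0$, and $cN^\theta\le F\le CN^\theta$.

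With this choice, (32) becomes the pointwise relation

$$\mathcal L_1f=[-\varepsilon\nu_cE+O(L^{-3/4})]\,f .$$

At fixed $L$, the ratio $f/K^\theta$ lies between two positive constants. Taking averages, we conclude that for every real $\theta$

$$
\boxed{\,\zeta(\theta)=\theta\nu_c+\frac{\nu_c\,E(\theta,\delta)}{\sqrt L}+O(L^{-3/4}).\,} \tag{35}
$$

For a positive integer $\theta=n$, the operator (34) is quasi-exactly solvable in the sense of Turbiner [15]. Indeed, the monomials $\Pi_j=|A|^{2j}T^{n-j}$, $0\le j\le n$, obey

$$
\mathcal A\Pi_j=2j^2\Pi_{j-1}-\delta(n-j)\Pi_j+(n-j)\Pi_{j+1}. \tag{36}
$$

The Perron–Frobenius eigenvector of this tridiagonal matrix gives a positive polynomial $\varphi$, hence the ground state. So $\lambda_n=-E(n,\delta)$ is the largest eigenvalue of (36). In particular,

$$\lambda_1=\tfrac12\left(\sqrt{\delta^2+8}-\delta\right),$$

and $\lambda_2$ is the largest root of

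$$\lambda^3+3\delta\lambda^2+(2\delta^2-12)\lambda-16\delta=0 .$$

Exactly at the threshold,

$$
\lambda_1=\sqrt2,\qquad \lambda_2=2\sqrt3,\qquad \lambda_3=\sqrt{20+2\sqrt{73}} .
$$

### 6.3. Above the instability

Fix $\nu>\nu_c$ and a positive integer $n$. From (29) and (30),

$$
\mathcal L_1|a|^{2n}=\frac{\nu_c}{2L}\left[n^2|a|^{2n-2}D_0+n(n-1)|a|^{2n-4}\operatorname{Re}(\bar a^2D_2)\right]+O(L^{-5/2}K^n).
$$

The terms in $D_0$ and $D_2$ are removed by taking

$$
f=|a|^{2n}+\frac{\nu_c}{L}\left[\frac{n^2}{\nu-\nu_c}|a|^{2n-2}T+\frac{n(n-1)}{\nu+\nu_c}|a|^{2n-4}\operatorname{Re}(\bar a^2R)\right].
$$

The largest error in the product rule couples the jumps of $a$ and $R$, and is $O(L^{-1/2}K^n)$ before multiplication by $1/L$. Thus

$$
\mathcal L_1f=\frac{\Lambda_n}{L}|a|^{2n}+O(L^{-3/2}K^n),\qquad \Lambda_n=\nu_c^2\left[\frac{2n^2}{\nu-\nu_c}+\frac{n(n-1)}{\nu+\nu_c}\right]. \tag{37}
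$$

It remains to compare $\langle K^n\rangle$ with $\langle|a|^{2n}\rangle$. The form $\tilde T=T+(\nu-\nu_c)U$ satisfies $T\le\tilde T\le CT$ and

$$\mathcal L_1\tilde T=2\nu_c|a|^2-(\nu-\nu_c)T+O(K/L).$$

By (30) and Young's inequality,

$$\mathcal L_1\tilde T^n\le-c\,\tilde T^n+C|a|^{2n}.$$

Along the process $e^{\mu_1t/2}v_t$, the amplitude $a$ is a martingale, so $\langle|a|^{2n}\rangle$ is non-decreasing. It is positive for $t>0$, because a collision with $\Delta_l\ne0$ changes $a$. Hence

$$\langle\tilde T^n\rangle_t\le e^{-ct}\tilde T(v_0)^n+C\langle|a|^{2n}\rangle_t,$$

and $\langle K^n\rangle\le C\langle|a|^{2n}\rangle$ for all sufficiently large $t$. At such times $\langle f\rangle=\langle|a|^{2n}\rangle[1+O(L^{-1})]$, and averaging (37) gives

$$
\boxed{\,\zeta(n)=n\nu_c-\frac{\Lambda_n}{L}+O(L^{-3/2}).\,} \tag{38}
$$

This is the third line of (1), with

$$
m_+(\nu)=\frac{2\nu_c^2\,(3\nu+\nu_c)}{\nu^2-\nu_c^2}. \tag{39}
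$$

The three regimes provide a check on one another. The equations for $\lambda_1$ and $\lambda_2$ give $\lambda_2-2\lambda_1\sim8/|\delta|^3$ as $\delta\to-\infty$, and $\lambda_2-2\lambda_1\sim4/\delta$ as $\delta\to+\infty$. After multiplication by $\nu_c\varepsilon$, these are precisely the divergences of $m/L^2$ and $m_+/L$ at the threshold.

## 7. Conclusions

We have obtained the multiscaling of the total energy without any closure. Below the instability, the derivation rests on the self-duality of the dynamics and on the slow spreading of the energy over the sites. The resulting coefficient (25) replaces the clustering estimate, which is correct only to leading order in the dissipation. It also determines all the real moments and the log-normal limit of the energy.

The divergence of the finite-size corrections at $\nu_c$ is rounded in a window of width $L^{-1/2}$. Multiscaling is strongest there, and the exponents are not parabolic in $\theta$. At the threshold itself, the mean energy cools at the rate $\nu_c(1-\sqrt{2/L})$, up to $O(L^{-3/4})$. Beyond it, the leading cooling rate is independent of the inelasticity, as found in [11], but its correction and the multiscaling are not.

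Some questions remain open. Above the instability we have treated only positive integer moments, and we do not claim that the error bounds are optimal. All results are analytical and have not been compared with simulation data. The derivations also use the velocity-independent collision rate in an essential way, so their extension to hard spheres would require new ideas.

## Appendix A. Bounds on the Fourier modes

Here we prove (13). For complex $w,h$ and integer $r\ge1$,

$$
|w+h|^{2r}\le|w|^{2r}+2r|w|^{2r-2}\operatorname{Re}(\bar wh)+C\left(|w|^{2r-2}|h|^2+|h|^{2r}\right).
$$

By (3), $|\nabla_l\hat v_k|^2\le CK/L$ and $L^2\sum_l|\nabla_l\hat v_k|^2\le C\mu_kK/L$. Young's inequality then gives, for any fixed $\epsilon>0$,

$$
\mathcal LX_k^r\le-r(1-\epsilon)\mu_kX_k^r+C\mu_k(K/L)^r .
$$

Since $\nu<\nu_c$, we can choose $\epsilon$ so that $(1-\epsilon)\mu_k-\gamma\ge c\mu_k$ for all $k\neq0$. The bound $|d\ln Z_\theta/dt|\le C/L$ implies $\langle K(u_t)^r\rangle\le C$ for $t\le L$. In that range,

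$$
\frac d{dt}\langle X_k(u_t)^r\rangle\le-c\mu_k\langle X_k(u_t)^r\rangle+C\mu_kL^{-r}.
$$

Thus $\langle X_k(u_{t_0})^r\rangle\le CL^{-r}$, uniformly in $k$ and $u_0$. Minkowski's inequality gives $\langle W^{2r}\rangle=\tilde O(L^{-r})$ at $t_0$. The Cauchy–Schwarz inequality then gives $\langle Q^{\theta-r}W^{2r}\rangle=\tilde O(L^{-r})$ at that time.

For $t\ge t_0$, we apply this estimate to the process restarted at $t-t_0$. Homogeneity and $Z_\theta(t-t_0)\le CZ_\theta(t)$ yield (13).

## Appendix B. Evolution of the slow variables

Here we prove (29) and (30). The collision rule gives

$$\nabla_l\eta_k=-p\,\omega_kL^{-1/2}\Delta_le^{-i\kappa kl},$$

which contains the statements about $a$. Moreover, $|\eta_k|^2=\omega_kX_k$, $D_j=\sum_k\eta_k\eta_{j-k}$, and

$$
\mathcal L(\eta_k\eta_{k'})=-\tfrac12(\mu_k+\mu_{k'})\eta_k\eta_{k'}+p^2L\,\omega_k\omega_{k'}D_{k+k'} . \tag{B.1}
$$

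In particular,

$$\mathcal L_1X_k=-(\mu_k-\mu_1)X_k+\frac{p\mu_k}{2L}D_0 .$$

Summing over $|k|\ge2$, and using $\sum_k\mu_kX_k=2pL^2D_0$, we obtain

$$
\begin{aligned}
\mathcal L_1T&=2\mu_1|a|^2-2pL^2D_0+\frac{pD_0}{2L}\sum_{|k|\ge2}(\mu_k+\mu_1h_k),\\
\mathcal L_1U&=-T+\frac{pD_0}{2L}\sum_{|k|\ge2}h_k^2 .
\end{aligned}
$$

Here $\sum\mu_k=4pL^3+O(1)$, while $\sum h_k$ and $\sum h_k^2$ are both $L+O(1)$. This gives the equations for $T$ and $U$ in (29). The Fourier multipliers of $T-K$ and of $U$ are $O(k^{-2})$, so (4) gives the bounds on their jumps.

For $R$ we use the identities

$$
\omega_{1+k}+\omega_{1-k}-2\omega_1=(2-\omega_1)\,\omega_k,\qquad \omega_{1+k}\,\omega_{1-k}=(\omega_k-\omega_1)^2 .
$$

The second shows that $|R|\le K$. Together with (B.1), they give

$$
\mathcal L_1R=-pL^2(2-\omega_1)(D_2-\omega_1a^2)+p^2L\sigma D_2,
$$

where

$$\sigma=\sum_{k\ne0}\frac{(\omega_k-\omega_1)^2}{\omega_k}=2L(1-\omega_1)+O(L^{-2}).$$

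Since $2L^2\omega_1=\nu_c+O(L^{-2})$, the equation for $R$ in (29) follows.

Finally,

$$
\nabla_lR=-2p\Delta_lL^{-1/2}\sum_{k\ne0}\frac{\omega_{1+k}}{\omega_k}\,\eta_{1-k}\,e^{-i\kappa(1+k)l}+p^2\frac\sigma L\,\Delta_l^2e^{-2i\kappa l}.
$$

If the ratio is replaced by 1 and the term $k=0$ is included, the first contribution becomes $-2p\Delta_l^2e^{-2i\kappa l}$. This cancels the second up to $O(L^{-2})\Delta_l^2$. To bound the error of the replacement, note that

$$|\omega_{1+k}/\omega_k-1|\le C/|k|,\qquad |\eta_{1-k}|\le C(1+|k|)\,|\hat v_{1-k}|/L .$$

The error is therefore at most $CL^{-3/2}|\Delta_l|\sum_k|\hat v_k|\le CL^{-1}|\Delta_l|\sqrt K$, which completes the proof of (30).

## References

[1] Jaeger H M, Nagel S R and Behringer R P 1996 *Rev. Mod. Phys.* **68** 1259

[2] Haff P K 1983 *J. Fluid Mech.* **134** 401

[3] Brey J J, Domínguez A, García de Soria M I and Maynar P 2006 *Phys. Rev. Lett.* **96** 158002 (arXiv:cond-mat/0511595)

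[4] Ben-Naim E and Krapivsky P L 2000 *Phys. Rev. E* **61** R5

[5] Costantini G, Marini Bettolo Marconi U and Puglisi A 2007 Velocity fluctuations in a one dimensional inelastic Maxwell model, arXiv:0708.2983

[6] Lasanta A, Manacorda A, Prados A and Puglisi A 2015 *New J. Phys.* **17** 083039

[7] Manacorda A, Plata C A, Lasanta A, Puglisi A and Prados A 2016 *J. Stat. Phys.* **164** 810

[8] Plata C A and Prados A 2017 Global stability and H-theorem in lattice models with non-conservative interactions, arXiv:1702.05940

[9] Aldous D and Lanoue D 2012 *Probab. Surv.* **9** 90

[10] Quattropani M and Sau F 2021 Mixing of the averaging process and its discrete dual on finite-dimensional geometries, arXiv:2106.09552

[11] Plata C A, Manacorda A, Lasanta A, Puglisi A and Prados A 2016 Lattice models for granular-like velocity fields: finite-size effects, *J. Stat. Mech.* 093203 (arXiv:1606.09023)

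[12] Caputo P, Liggett T M and Richthammer T 2010 *J. Amer. Math. Soc.* **23** 831

[13] Kushner H J 1984 *Approximation and Weak Convergence Methods for Random Processes* (Cambridge, MA: MIT Press)

[14] Wasow W 1965 *Asymptotic Expansions for Ordinary Differential Equations* (New York: Interscience)

[15] Turbiner A V 1988 *Commun. Math. Phys.* **118** 467
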